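\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\usepackage{amssymb}

\begin{document}
\baselineskip 15pt

\title[The Lifting Problem for Additive Group Actions]
{The lifting problem for additive group actions has a negative answer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10. Secondary 16W20; 16W25; 13N15; 14R20.}
\keywords{Free associative algebras, lifting problem, locally nilpotent
derivations, coordinates, semifirs, Lie--Kolchin theorem}

\begin{abstract}
The lifting problem asks which automorphisms of a polynomial algebra come
from the free associative algebra. The known obstruction for the Nagata
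automorphism concerns lifts fixing a variable, and it disappears when one
variable is added. We find an obstruction which survives the addition of any
number of variables. Over every field, we show that an action of the additive
group on $K[x,y,z]$, due to Freudenburg, does not lift to a free associative
algebra of any rank. The reason is a Lie--Kolchin theorem: if a connected
solvable group acts on a free algebra, then every equivariant free module of
finite rank has a full invariant flag of direct summands. In characteristic $0$
it follows that every homogeneous locally nilpotent derivation of a free algebra
of rank at least two annihilates a variable, and that for every $n\geq 3$ some
coordinate of $K[x_1,\ldots,x_n]$ does not lift to a coordinate of the same
degree. The lifting problem for a single automorphism, with no condition on the
lift, is not settled here.
\end{abstract}
\maketitle

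\section{Introduction}

In the first three sections $K$ is a field of characteristic $0$. For
$X=\{x_1,\ldots,x_n\}$ we write $K[X]$ for the polynomial algebra,
$K\langle X\rangle$ for the free unitary associative algebra, and
\[
\pi:K\langle X\rangle\to K[X]
\]
for the abelianization. When $n=3$ the variables are also called $x,y,z$.
An automorphism is recorded by the list $(f_1,\ldots,f_n)$ of the images of the
variables, and the members of such a list are {\it coordinates}. An automorphism
is {\it tame} if it is a product of automorphisms changing one variable only,
and {\it wild} otherwise. A linear map $\Phi$ of $K\langle X\rangle$ {\it lifts}
a linear map $\varphi$ of $K[X]$ if $\pi\Phi=\varphi\pi$.

A derivation $\delta$ is {\it locally nilpotent} if every element is annihilated
by some power of $\delta$. The elements of its kernel are its {\it constants}.
Giving such a derivation is the same as giving the algebraic action
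$t\mapsto\exp(t\delta)$ of the additive group. A derivation is
{\it homogeneous of degree $e$} if it sends all variables to forms of degree
$e+1$.

In rank two the commutative and the noncommutative theories coincide. All
automorphisms are tame, by Jung \cite{J} and van der Kulk \cite{K} for $K[x,y]$
and by Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{ML} for
$K\langle x,y\rangle$, and $\pi$ identifies the two automorphism groups. The
locally nilpotent derivations are triangular in suitable coordinates, see
Rentschler \cite{R}, Drensky and Makar-Limanov \cite{DML}, and Crode and
Shestakov \cite{CS}.

In rank three both algebras have wild automorphisms. Shestakov and Umirbaev
\cite{SU} proved this for the Nagata automorphism of $K[x,y,z]$, and Umirbaev
\cite{U2} for the Anick automorphism of $K\langle x,y,z\rangle$. The corresponding
results for coordinates are due to Umirbaev and Yu \cite{UY} and to Drensky and
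Yu \cite{DY}. Tame automorphisms obviously lift, so the impossibility of lifting
is a strong form of wildness. The last section of \cite{DY} raises the following
question, see also \cite{UY, BY}.

\begin{problem}\label{lifting} {\bf (Lifting Problem)}
Does every automorphism of $K[X]$ lift to an automorphism of $K\langle X\rangle$?
Is every coordinate of $K[X]$ the image of a coordinate of $K\langle X\rangle$?
\end{problem}

Umirbaev \cite{U1} showed that there is no obstruction to lifting automorphisms
to the free metabelian algebra. In the other direction, Belov-Kanel and Yu
\cite{BY} proved that the Nagata automorphism has no lift which fixes $z$. Their
argument rests on the theory of two variables over $K(z)$, and the conclusion is
special to rank three. Indeed, by a theorem of Smith \cite{Sm}, after one
variable is added the Nagata automorphism becomes a product of elementary
automorphisms fixing $z$, and then it lifts.

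The automorphisms of Nagata and Anick are both exponentials of locally nilpotent
derivations. This suggests asking for a lift of the whole one-parameter group,
and allowing extra variables. Let $Y=\{y_1,\ldots,y_m\}$. We extend derivations
of $K[X]$ to $K[X,Y]$ by sending $Y$ to $0$, and automorphisms by fixing $Y$. A
locally nilpotent derivation of $K[X]$ {\it lifts stably} if, for some $m\geq 0$,
its extension lifts to a locally nilpotent derivation of $K\langle X,Y\rangle$.
The lift need not annihilate any of the variables.

\begin{problem}\label{actions} {\bf (Lifting Problem for Actions)}
Does every locally nilpotent derivation of $K[X]$ lift to a locally nilpotent
derivation of $K\langle X\rangle$, at least stably?
\end{problem}

We solve Problem \ref{actions} for all $n$. The answer is positive for $n\leq 2$,
and negative for $n\geq 3$ even in the stable form (Theorem \ref{main}). The
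counterexample is the derivation $\Delta$ of $K[x,y,z]$ found by Freudenburg
\cite{F1}. As a consequence, for any lift of the automorphism $\exp(\Delta)$, in
any number of variables, the degrees of the iterates tend to infinity, although
the iterates of $\exp(\Delta)$ have bounded degree (Theorem \ref{growth}).

The proof comes from a structure theorem which holds in all ranks. For any
locally nilpotent derivation of a free algebra, every finitely generated
invariant right ideal has a basis on which the derivation is strictly triangular
(Theorem \ref{LK}). In particular, a homogeneous locally nilpotent derivation of
a free algebra of rank $n\geq 2$ annihilates a nonzero linear form. This is false
for polynomial algebras of rank $n\geq 3$.

The structure theorem also applies to arbitrary automorphisms of
$K\langle X\rangle$. It restricts the leading forms of their coordinates, and
gives a partial negative answer to both parts of Problem \ref{lifting} in every
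rank $n\geq 3$: there is an automorphism of $K[X]$ none of whose coordinates lifts
to a coordinate of the same degree (Theorem \ref{degree}). Finally, we extend the
structure theorem to connected solvable groups, and the solution of Problem
\ref{actions} in rank $n\geq 3$ to fields of any characteristic.

We stress what is not proved. In each of our negative results the lift is
required either to be compatible with a group action or to satisfy a bound on
degrees. We do not decide Problem \ref{lifting} for unrestricted lifts.

Several ingredients are classical. The freeness of submodules is Cohn's theory
\cite{C}, and for the zero derivation of the ring Theorem \ref{LK} reduces to the
known triangularization of nilpotent matrices over a semifir. Top coefficients of
$\exp(t\delta)$ and leading components of derivations are standard tools, see
\cite{R, F2}. Fixed points were used by Bass \cite{B} to show that an action is
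not triangular. The filtration of Section 3 is the commutator filtration, see
Kapranov \cite{Ka}. The new step is to apply Cohn's theory to the relation
between the top coefficients of the matrix of an action and of its inverse.

\section{Proof of main results}

A nonzero ring is a {\it semifir} if each of its finitely generated right ideals
is free, of unique rank. We need the following facts from Chapters 1 and 2 of
\cite{C}.

\begin{proposition}\label{Cohn} {\rm (Cohn)}
The algebra $K\langle X\rangle$ is a semifir, for any field $K$. Over a semifir,
free modules have unique rank, and every finitely generated submodule of a free
module is free.
\end{proposition}

We shall use it in this form. Let $M$ be a free right module of finite rank over
a semifir $R$ and let $\lambda:M\to R^s$ be a homomorphism. The image of $\lambda$
is free, so $N=\ker\lambda$ is a direct summand of $M$. Hence $N$ is finitely
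generated, and therefore free. Thus
\begin{equation}\label{split}
N\text{ and }M/N\text{ are free, and }
\operatorname{rank}N+\operatorname{rank}M/N=\operatorname{rank}M.
\end{equation}

Let $\delta$ be a locally nilpotent derivation of a $K$-algebra $R$. By a
{\it $\delta$-module} we mean a right $R$-module $M$ with a locally nilpotent
$K$-linear operator, also denoted by $\delta$, such that
\[
\delta(va)=\delta(v)a+v\delta(a),\quad v\in M,\ a\in R.
\]
Invariant right ideals are $\delta$-modules, and so are invariant submodules of
$\delta$-modules and the corresponding quotients.

\begin{theorem}\label{LK}
Let the $K$-algebra $R$ be a semifir, let $\delta$ be a locally nilpotent
derivation of $R$, and let $M$ be a $\delta$-module which is free of finite rank
$r$. Then $M$ has a basis $g_1,\ldots,g_r$ such that
\[
\delta(g_1)=0,\qquad \delta(g_i)\in g_1R+\cdots+g_{i-1}R,\quad i=2,\ldots,r.
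\]
\end{theorem}

\begin{proof}
We use induction on $r$. Write a basis of $M$ as a row $e=(e_1,\ldots,e_r)$ and
let $\delta(e)=eB$, where $B$ is an $r\times r$ matrix over $R$. If $B=0$, we are
done. Assume that $B\neq 0$.

Let $t$ be a central variable with $\delta(t)=0$. The operator $\exp(t\delta)$ is
an automorphism of $R[t]$, and it is a bijection of $M[t]$ which is semilinear with
respect to this automorphism. So it sends bases to bases, and
\[
\exp(t\delta)(e)=eU,\quad U\in GL_r(R[t]).
\]
Let $V=U^{-1}$ and write
\[
U=I+Bt+\cdots+U_pt^p,\quad V=I-Bt+\cdots+V_qt^q,
\]
where $U_p\neq 0$, $V_q\neq 0$ and $p,q\geq 1$. The coefficient of $t^{p+q}$ in
the equality $VU=I$ gives
\begin{equation}\label{top}
V_qU_p=0.
\end{equation}

Denote the derivative with respect to $t$ by a prime. We have
$eU'=\delta(eU)$, that is, $U'-\delta(U)=BU$. Since $a\mapsto a'-\delta(a)$ is a
derivation,
\[
V'-\delta(V)=-V\bigl(U'-\delta(U)\bigr)V=-VB.
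\]
The coefficient of $t^q$ in this equality gives
\begin{equation}\label{flat}
\delta(V_q)=V_qB.
\end{equation}

Define a homomorphism of right modules $\lambda:M\to R^r$ by $\lambda(ea)=V_qa$,
where $a\in R^r$ is a column. By (\ref{flat}),
\[
\lambda(\delta(ea))=V_q(Ba+\delta(a))=\delta(V_qa)=\delta(\lambda(ea)).
\]
Hence $N=\ker\lambda$ is invariant under $\delta$. We have $N\neq M$ because
$V_q\neq 0$. By (\ref{top}), $N$ contains the entries of the nonzero row $eU_p$,
so $N\neq 0$. Now (\ref{split}) shows that $N$ and $M/N$ are free
$\delta$-modules of rank less than $r$. Choose bases of $N$ and $M/N$ by the
inductive hypothesis. The first basis, followed by preimages of the second, is the
required basis of $M$.
\end{proof}

Let $\omega$ be the ideal of $K\langle X\rangle$ consisting of the polynomials
without constant term. It is a free right module with basis $X$.

\begin{corollary}\label{flag}
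Let $\delta$ be a locally nilpotent derivation of $K\langle X\rangle$.

{\rm (i)} If $\delta(X)\subset\omega$, then there are $g_1,\ldots,g_n\in\omega$
with linearly independent linear parts such that
$\delta(g_i)\in\sum_{j<i}g_jK\langle X\rangle$ for all $i$.

{\rm (ii)} If $\delta$ is homogeneous of degree $e\geq 0$, then after a linear
change of the variables
\[
\delta(x_1)=0,\qquad
\delta(x_i)\in x_1K\langle X\rangle+\cdots+x_{i-1}K\langle X\rangle,\quad
i=2,\ldots,n.
\]

{\rm (iii)} If $n\geq 2$ and $\delta$ is homogeneous of any degree, then $\delta$
annihilates a nonzero linear form.
\end{corollary}

\begin{proof}
(i) Apply Theorem \ref{LK} to $M=\omega$. A basis of the module $\omega$ maps to a
basis of the vector space $\omega/\omega^2$.

(ii) Let $\ell_i$ be the linear part of $g_i$ and let
$\delta(g_i)=\sum_{j<i}g_ja_j$. If all $a_j$ vanish, then $\delta(\ell_i)=0$.
Otherwise let $d$ be the least degree occurring in the $a_j$, and denote by
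$a_j^{(k)}$ the component of degree $k$. The $\ell_j$ freely generate
$K\langle X\rangle$, so the component $\sum\ell_ja_j^{(d)}$ of $\delta(g_i)$ is
not zero. Since $\delta(g_i)\in\omega^{e+1}$, we get $d\geq e$. The components of
degree $e+1$ now give $\delta(\ell_i)=\sum_{j<i}\ell_ja_j^{(e)}$.

(iii) In view of (ii), only the degree $-1$ remains. In that case $\delta$ maps
the $n$-dimensional space of linear forms to $K$.
\end{proof}

\begin{example}
The Anick automorphism is $\exp(\delta)$, where
\[
\delta(z)=0,\quad \delta(x)=z(xz-zy),\quad \delta(y)=(xz-zy)z.
\]
The variables in the order $z,x,y$ have the property in Corollary
\ref{flag} (ii). So this one-sided triangularity is much weaker than the usual
one, and it does not imply tameness.
\end{example}

Next we turn Corollary \ref{flag} into a condition on commutative derivations.
The point is to remove the extra variables, on which a lift may depend in an
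arbitrary way through commutators. A derivation of $K[X]$ extends continuously to
the algebra of formal power series $K[[X]]$.

\begin{theorem}\label{criterion}
Let $D$ be a locally nilpotent derivation of $K[X]$ such that the polynomials
$D(x_i)$ have no constant terms. If $D$ lifts stably, then there is a series
$u\in K[[X]]$ with nonzero linear part such that $D(u)=0$. If, in addition, $D$ is
homogeneous, then $D$ annihilates a nonzero linear form.
\end{theorem}

\begin{proof}
Let $\delta$ be a locally nilpotent derivation of $K\langle X,Y\rangle$ lifting
$D$. The map $\pi$ preserves constant terms and linear parts, so Corollary
\ref{flag} (i) applies to $\delta$. Put $h_i=\pi(g_i)$, $i=1,\ldots,n+m$. These
polynomials have no constant terms, their linear parts form a basis of the space
of linear forms in $X\cup Y$, and
\[
D(h_i)\in(h_1,\ldots,h_{i-1}).
\]

Let $k$ be the first index for which the linear part of $h_k$ does not belong to
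the span of $Y$. After a linear change of $Y$, which does not affect the equalities
$D(y_j)=0$, the linear parts of $h_1,\ldots,h_{k-1}$ are $y_1,\ldots,y_{k-1}$.
Consider the ideal
\[
J=(h_1,\ldots,h_{k-1},y_k,\ldots,y_m)
\]
of $K[[X,Y]]$. It is invariant under $D$ and contains $D(h_k)$. The linear parts
of its $m$ generators are $y_1,\ldots,y_m$. By the formal inverse function
theorem,
\[
K[[X,Y]]=K[[X]]\oplus J.
\]
Write $h_k=u+v$, where $u\in K[[X]]$ and $v\in J$. Then
\[
D(u)=D(h_k)-D(v)\in K[[X]]\cap J=0.
\]
The linear part of $v$ belongs to the span of $Y$ and that of $h_k$ does not.
Hence the linear part of $u$ is not zero. If $D$ is homogeneous, it annihilates
every homogeneous component of $u$.
\end{proof}

We recall the example of Freudenburg \cite{F1}, with a proof of the properties
which we use. Let
\[
F=xz-y^2,\quad G=zF^2+2x^2yF+x^5,\quad H=x^3+yF.
\]
For $a,b,c\in K[x,y,z]$ denote by $j(a,b,c)$ their Jacobian determinant, and define
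\[
\Delta(c)=j(F,G,c).
\]
This derivation is homogeneous of degree $4$, and $\Delta(F)=\Delta(G)=0$.

\begin{proposition}\label{Freudenburg}
The derivation $\Delta$ is locally nilpotent. The images of $x,y,z$ under
$\exp(t\Delta)$ are polynomials with integer coefficients, and their leading terms
with respect to $t$ are, respectively,
\[
F^2G\,t^2,\quad -F^5G^3\,t^6,\quad F^8G^5\,t^{10}.
\]
In particular, $\Delta$ annihilates no nonzero linear form.
\end{proposition}

\begin{proof}
One checks that $xG=F^3+H^2$. Therefore
\[
x\Delta(c)=2H\,j(F,H,c)-G\,j(F,x,c).
\]
Since $j(F,x,H)=F\,j(F,x,y)=xF$, we obtain
\[
\Delta(H)=-FG,\quad \Delta(x)=-2FH.
\]
So $H$ and $x$ are annihilated by powers of $\Delta$. The equalities
\begin{equation}\label{yz}
Fy=H-x^3,\quad F^2z=G-2x^2yF-x^5
\end{equation}
show that the same is true for $y$ and $z$. Under $\exp(t\Delta)$ we have
\[
H\mapsto H-FGt,\quad x\mapsto x-2FHt+F^2Gt^2.
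\]
The other two leading terms follow from (\ref{yz}). So does the integrality of the
coefficients, by the Gauss lemma, because $F$ is a primitive polynomial. The three
degrees in $t$ are positive and distinct, so no nonzero linear form is invariant.
\end{proof}

\begin{theorem}\label{main}
Every locally nilpotent derivation of $K[x_1,\ldots,x_n]$ lifts to a locally
nilpotent derivation of $K\langle x_1,\ldots,x_n\rangle$ if and only if $n\leq 2$.
More precisely, for no $m\geq 0$ does the derivation $\Delta$ lift to a locally
nilpotent derivation of $K\langle x,y,z,y_1,\ldots,y_m\rangle$.
\end{theorem}

\begin{proof}
The second statement follows from Theorem \ref{criterion} and Proposition
\ref{Freudenburg}, and it covers all $n\geq 3$. The case $n=1$ is trivial. For
$n=2$, the theorem of Rentschler \cite{R} says that a locally nilpotent derivation
is conjugate to $q(x)\partial/\partial y$, $q\in K[x]$, by a tame automorphism.
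Both this derivation and the automorphism lift.
\end{proof}

The degree of an automorphism is the largest degree of its coordinates. By
Proposition \ref{Freudenburg}, all nontrivial powers of $\exp(\Delta)$ have degree
$41$.

\begin{theorem}\label{growth}
Let $\Phi$ be an automorphism of $K\langle x,y,z,Y\rangle$ which lifts
$\exp(\Delta)$. Then $\deg(\Phi^k)\to\infty$ as $k\to\infty$. In particular, $\Phi$
does not belong to an algebraic group acting rationally on the free algebra.
\end{theorem}

\begin{proof}
The kernel of $\pi$ lies in $\omega^2$, so $\Phi(v)-v\in\omega^2$ for every
variable $v$. Hence $\delta=\log\Phi$ is a continuous derivation of the algebra of
noncommutative power series. It raises the order of every series by at least one,
and it lifts $\Delta$. For $k\geq 0$,
\[
\Phi^k(v)=\sum_{j\geq 0}\frac{k^j}{j!}\,\delta^j(v),
\]
and the coefficient of a fixed monomial in this sum is a polynomial in $k$.

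Suppose that $\deg(\Phi^k)\leq d$ for infinitely many $k$. For monomials of degree
greater than $d$ these polynomials vanish identically. Thus every $\delta^j(v)$ is
a polynomial of degree at most $d$. Since $\delta^d(v)$ has order greater than $d$,
it is zero. So $\delta$ restricts to a locally nilpotent derivation of
$K\langle x,y,z,Y\rangle$, contrary to Theorem \ref{main}.
\end{proof}

Theorem \ref{criterion} does not apply to the Nagata derivation
\[
(y^2+xz)\left(z\frac{\partial}{\partial y}-2y\frac{\partial}{\partial x}\right),
\]
which annihilates $z$.

\begin{problem}
Does the Nagata derivation lift stably?
\end{problem}

\section{Leading forms of coordinates of free algebras}

For a nonzero polynomial $f$, commutative or not, let $\overline f$ be its
homogeneous component of highest degree. We shall show that the leading form of a
coordinate of $K\langle X\rangle$ is tied to a variable. The derivation which
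explains this may take all its values in the commutator ideal, and then it induces
zero on $K[X]$. So we first need a way to extract commutative information from
such a derivation.

A subalgebra $C$ of a commutative domain is {\it factorially closed} if
$0\neq ab\in C$ implies $a,b\in C$. We use the following standard facts, see
\cite[Chapter 1]{F2}. The constants of a locally nilpotent derivation of a
commutative $K$-domain form a factorially closed and algebraically closed
subalgebra. For a nonzero locally nilpotent derivation of $K[X]$ this subalgebra
has transcendence degree $n-1$.

\begin{lemma}\label{symbol}
Let $\delta$ be a nonzero locally nilpotent derivation of $K\langle X\rangle$. Then
$\pi(\ker\delta)$ is contained in a factorially closed subalgebra of $K[X]$ of
transcendence degree at most $n-1$.
\end{lemma}

\begin{proof}
We regard $K\langle X\rangle$ as the enveloping algebra of the free Lie algebra $L$
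on $X$. Let $W^j$ be the span of the products $l_1\cdots l_s$ of homogeneous
elements of $L$ such that
\[
(\deg l_1-1)+\cdots+(\deg l_s-1)\geq j.
\]
On the forms of degree $d$, the space $W^j$ is the term of index $d-j$ of the
Poincar\'e--Birkhoff--Witt filtration. Therefore
\[
W^iW^j\subset W^{i+j},\quad [W^i,W^j]\subset W^{i+j+1},\quad \bigcap_jW^j=0,
\]
and $P=\bigoplus_jW^j/W^{j+1}$ is the symmetric algebra of $L$, which is a domain.
Also $W^1=\ker\pi$, so $W^0/W^1=K[X]$.

Let $k$ be the largest integer with $\delta(X)\subset W^k$. If $l$ is a commutator
of $d$ variables, then $\delta(l)$ is a sum of commutators of $d$ elements, one of
which belongs to $W^k$. So $\delta(l)\in W^{d-1+k}$, and it follows that
$\delta(W^j)\subset W^{j+k}$ for all $j$. The formula
\[
\delta_0(a+W^{j+1})=\delta(a)+W^{j+k+1},\quad a\in W^j,
\]
defines a locally nilpotent derivation $\delta_0$ of $P$. By the choice of $k$, it
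does not vanish on $K[X]$.

The algebra $C=K[X]\cap\ker\delta_0$ contains $\pi(\ker\delta)$. It is factorially
closed and algebraically closed in $K[X]$, and $C\neq K[X]$. Hence its
transcendence degree is less than $n$.
\end{proof}

\begin{theorem}\label{leading}
Let $n\geq 2$ and let $(f_1,\ldots,f_n)$ be an automorphism of $K\langle X\rangle$.

{\rm (i)} There are a nonzero linear form $\ell$ and a nonzero homogeneous locally
nilpotent derivation of $K\langle X\rangle$ which annihilates $\ell$ and the leading
forms of all nonzero elements of $K\langle f_1,\ldots,f_{n-1}\rangle$.

{\rm (ii)} There is a factorially closed subalgebra $C$ of $K[X]$, of
transcendence degree at most $n-1$, which contains $\pi(\ell)$ and the images of
all these leading forms.
\end{theorem}

\begin{proof}
Let $\partial$ be the derivation defined by $\partial(f_n)=1$ and
$\partial(f_i)=0$ for $i<n$. It is locally nilpotent. Write it as a sum of
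homogeneous derivations, and let $\delta$ be the nonzero summand of the highest
degree $e$. For $f\neq 0$, the component of degree $\deg f+ke$ of $\partial^k(f)$ is
$\delta^k(\overline f)$. Hence $\delta$ is locally nilpotent, and $\partial(f)=0$
implies $\delta(\overline f)=0$. Corollary \ref{flag} (iii) provides $\ell$, which
proves (i). Part (ii) follows from Lemma \ref{symbol}.
\end{proof}

For $n=2$, part (ii) says that $\pi(\overline{f_1})$ is a scalar multiple of a power
of a linear form. The coordinates of $K[x,y]$ have the same property. For
$n\geq 3$ the commutative analogue of (ii) fails.

\begin{theorem}\label{degree}
For every $n\geq 3$ there is an automorphism $(p_1,\ldots,p_n)$ of $K[X]$ with the
following property. If $f$ is a coordinate of $K\langle X\rangle$ and $\pi(f)=p_i$
for some $i$, then $\deg f>\deg p_i$.
\end{theorem}

\begin{proof}
Identify $x_1,x_2,x_3$ with $x,y,z$. Define a derivation $D$ of $K[X]$ as follows.
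On $K[x,y,z]$ it is $F^n\Delta$. For $j>3$ we take for $D(x_j)$ a form of degree
$2n+5$ in $x,y,z$, in such a way that $D(x_1),\ldots,D(x_n)$ are linearly
independent. This is possible, because the first three are independent by
Proposition \ref{Freudenburg} and the space of these forms has dimension greater
than $n$. The derivation $D$ is homogeneous and locally nilpotent, and it
annihilates no nonzero linear form.

The algebra $\ker D$ is graded and has transcendence degree $n-1$. Choose in it
algebraically independent forms $h_1,\ldots,h_{n-1}$ and let $h$ be their product.
Then $hD$ is locally nilpotent and homogeneous of positive degree. Put
$p_i=\exp(hD)(x_i)$. If $k\geq 1$ is the largest integer with $D^k(x_i)\neq 0$, then
\[
\overline{p_i}=\frac{1}{k!}\,h^kD^k(x_i).
\]

Suppose that $f$ is a coordinate of $K\langle X\rangle$ with $\pi(f)=p_i$ and
$\deg f=\deg p_i$. Then $\pi(\overline f)=\overline{p_i}$. Apply Theorem
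\ref{leading} to an automorphism with $f_1=f$. The algebra $C$ contains
$\overline{p_i}$, so it contains its factors $h_1,\ldots,h_{n-1}$. It also contains
$\pi(\ell)$, and its transcendence degree is at most $n-1$. Therefore $\pi(\ell)$ is
algebraic over $K[h_1,\ldots,h_{n-1}]\subset\ker D$. Since $\ker D$ is algebraically
closed in $K[X]$, we get $D(\pi(\ell))=0$, a contradiction.
\end{proof}

\begin{example}
For $n=3$ the same argument applies to the coordinate
\[
\exp(\Delta)(x)=x-2FH+F^2G.
\]
Its leading form is $F^2G$, and $F,G$ are algebraically independent constants of
$\Delta$. So it is not the image of a coordinate of degree $9$ of
$K\langle x,y,z\rangle$.
\end{example}

\begin{problem}
Does every locally nilpotent derivation of $K\langle X\rangle$, $n\geq 2$,
homogeneous or not, annihilate a coordinate?
\end{problem}

\section{Actions of solvable groups}

In this section the characteristic of $K$ is arbitrary. A lift of an action
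remains a lift after an extension of the ground field, so we assume that $K$ is
algebraically closed.

Let $\Gamma$ be a linear algebraic group acting rationally by automorphisms on a
$K$-algebra $R$. An {\it equivariant module} is a right $R$-module $M$ with a
rational linear action of $\Gamma$ such that $\gamma(va)=\gamma(v)\gamma(a)$ for
$\gamma\in\Gamma$, $v\in M$, $a\in R$. For $R=K$ the following statement is the
classical theorem of Lie and Kolchin.

\begin{theorem}\label{solvable}
Let a connected solvable group $\Gamma$ act rationally on a $K$-algebra $R$ which
is a semifir, and let $M$ be an equivariant module which is free of rank $r$. Then
there are a basis $g_1,\ldots,g_r$ of $M$ and characters $\chi_1,\ldots,\chi_r$ of
$\Gamma$ such that
\[
\gamma(g_i)-\chi_i(\gamma)g_i\in\sum_{j<i}g_jR,\quad \gamma\in\Gamma,\ i=1,\ldots,r.
\]
\end{theorem}

\begin{proof}
We first choose a substitute for the degree in $t$. By the structure theory of
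solvable groups \cite[Chapters 6 and 14]{Sp}, $\Gamma=T\ltimes\Gamma_u$, where $T$
is a torus and $\Gamma_u$ is connected unipotent. Moreover
$K[\Gamma_u]=K[t_1,\ldots,t_s]$, where the coordinates can be chosen so that
$t_i(uv)-t_i(u)-t_i(v)$ is a polynomial in the $t_j(u),t_j(v)$ with $j<i$. Write the
elements of $\Gamma$ as $\tau u$, $\tau\in T$, $u\in\Gamma_u$. Then $K[\Gamma]$ has a
basis of monomials
\[
\mu=\chi\,t_1^{k_1}\cdots t_s^{k_s},
\]
where $\chi$ runs over the characters of $\Gamma$. Fix a total order on the group of
characters, compatible with the product, and order the monomials lexicographically
by $(k_s,\ldots,k_1,\chi)$. This order is compatible with multiplication.

The formula $\tau_0u_0\cdot\tau u=\tau_0\tau\cdot(\tau^{-1}u_0\tau)u$ shows that a left
translation adds to $t_i$ an element of $K[T][t_1,\ldots,t_{i-1}]$. Hence, for fixed
$\alpha\in\Gamma$ and as functions of $\gamma$,
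\begin{equation}\label{translation}
\mu(\alpha\gamma)=\chi(\alpha)\mu(\gamma)+\text{a combination of smaller monomials}.
\end{equation}

Let $e$ be a basis of $M$, written as a row. Put $\gamma(e)=eU(\gamma)$ and
$V(\gamma)=U(\gamma)^{-1}=\gamma(U(\gamma^{-1}))$. By rationality, $U$ and $V$ are
matrices over $R\otimes K[\Gamma]$. They satisfy
\[
U(\alpha\gamma)=U(\alpha)\,\alpha(U(\gamma)),\quad
V(\alpha\gamma)=\alpha(V(\gamma))\,V(\alpha).
\]
Let the nonzero matrices $P$ and $Q$ over $R$ be the coefficients of the greatest
monomials of $U$ and $V$, and let $\chi$ and $\psi$ be the characters in these
monomials. Comparing the leading coefficients with the help of
(\ref{translation}), we find
\begin{equation}\label{semi}
\chi(\alpha)P=U(\alpha)\,\alpha(P),\quad
\psi(\alpha)\,QU(\alpha)=\alpha(Q).
\end{equation}

Suppose that $QP\neq 0$. Then $QP$ is the leading coefficient of $VU=I$, so $QP=I$.
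It follows that $PQ\neq 0$, and in the same way $PQ=I$. Thus $eP$ is a basis, and
$\alpha(eP)=\chi(\alpha)eP$ by (\ref{semi}). The theorem holds in this case.

Suppose that $QP=0$, and define $\lambda:M\to R^r$ by $\lambda(ea)=Qa$. By
(\ref{semi}),
\[
\lambda(\alpha(ea))=QU(\alpha)\alpha(a)=\psi(\alpha)^{-1}\alpha(Qa).
\]
So $N=\ker\lambda$ is invariant. It is different from $M$, and it contains the
entries of the nonzero row $eP$. By (\ref{split}), $N$ and $M/N$ are equivariant free
modules of smaller rank, and we conclude by induction.
\end{proof}

By Proposition \ref{Freudenburg}, the formulas for $\exp(t\Delta)$ have integer
coefficients. So they define an action $t\mapsto\varphi_t$ of the additive group on
$K[x,y,z]$ in every characteristic.

\begin{theorem}\label{anychar}
Over any field and for any finite set $Y$, the action $\varphi_t$, extended trivially
to $Y$, does not lift to a rational action of the additive group on
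$K\langle x,y,z,Y\rangle$.
\end{theorem}

\begin{proof}
A lift preserves $\omega$, because $\varphi_t$ fixes the origin. The additive group
has no nontrivial characters. Applying Theorem \ref{solvable} to $M=\omega$, and then
$\pi$, we obtain polynomials $h_i$ without constant terms, whose linear parts form a
basis of the linear forms, such that
\[
\varphi_t(h_i)-h_i\in(h_1,\ldots,h_{i-1}),\quad t\in K.
\]
Define $k$, $J$ and $u\in K[[x,y,z]]$ as in the proof of Theorem \ref{criterion}. The
ideal $J$ is invariant, and so is the class of $h_k$ modulo $J$. Hence
$\varphi_t(u)-u\in K[[x,y,z]]\cap J=0$ for all $t\in K$, and the linear part $\ell$ of
$u$ is not zero.

If $a$ is a form of degree $d$, then the coefficient of $t^j$ in $\varphi_t(a)$ is a
form of degree $d+4j$. Therefore, for $j\geq 1$, the coefficient of $t^j$ in
$\varphi_t(\ell)$ equals the coefficient of $t^j$ in the component of degree $1+4j$ of
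$\varphi_t(u)$. The latter is zero, since $K$ is infinite. So $\ell$ is invariant.
This is impossible, because the three leading terms in Proposition
\ref{Freudenburg} remain nonzero in every characteristic and have distinct positive
degrees in $t$.
\end{proof}

\begin{remark}
Theorem \ref{solvable} needs no separate hypothesis on fixed points. These enter
only through the choice $M=\omega$. Any other finitely generated invariant right or
left ideal may be used to look for further obstructions.
\end{remark}

We end with two questions which the results above leave open.

\begin{problem}
Does the automorphism $\exp(\Delta)$ lift to an automorphism of
$K\langle x,y,z,Y\rangle$ for some finite set $Y$?
\end{problem}

Such a lift would exist if $\exp(\Delta)$ were stably tame. By Theorem \ref{growth},
the degrees of its iterates would tend to infinity.

\begin{problem}
Does every action of a torus on $K[X]$ lift to an action on $K\langle X,Y\rangle$ for
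some finite set $Y$?
\end{problem}

\end{document}
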